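\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\dam}{\mathrm{dam}}

\title{Teams, anomalies and mind changes in inductive inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em team} of learning machines identifies a recursive function if some member, reading the values of the function, settles on a program for it. The power of a team depends on its size, on the number of {\em anomalies} tolerated in the final program, and on the number of {\em mind changes} allowed to each member. In 1982 Smith asked when $m$ machines with $a$ anomalies and $b$ mind changes can be replaced by $n$ machines with $c$ anomalies and $d$ mind changes. Kalyanasundaram and Velauthapillai solved the error-free case.

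The present paper treats all finite values of the six parameters. It finds the least possible $d$ exactly when $n=1$ or $n\geq m$, and up to an additive logarithmic term in the remaining case. Its main technical result is an $n$th root law. Let $n<m$, $a\leq c$ and $R=(c+1)/(c-a+1)$. Then the least $d$ satisfies
\[n(d+1)=\bigl(m(b+1)-n\bigr)\,(n!\,R)^{1/n}+O(\log 2R),\]
where the implied constant is explicit and does not depend on $a$ or $c$.
\end{abstract}

\noindent{\em MSC}: primary: 68Q32; secondary: 03D80; 91A46

\smallskip
\noindent{\em Keywords}: Inductive inference; Team learning; Mind changes; Anomalies; Diagonalization

\section{Introduction}

In Gold's model of learning \cite{Gold}, a machine reads the values $f(0),f(1),\ldots$ of a recursive function and from time to time conjectures a program. It succeeds if it makes a last conjecture and this conjecture computes $f$. Case and Smith \cite{CS} studied the criterion $\EX^a_b$, under which the last program may fail on $a$ arguments and the machine may change its mind only $b$ times. They showed that, for one machine, neither resource can be traded for the other: $\EX^a_b\subseteq\EX^c_d$ iff $a\leq c$ and $b\leq d$.

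For teams there are trade-offs. Write $[1,m]\EX^a_b$ for the criterion under which one of $m$ machines must succeed. Smith \cite{Smith} proved that, with no bound on mind changes, $m$ machines with $a$ anomalies can be replaced by $n$ machines with $c$ anomalies iff $n\geq m(1+\lfloor a/(c+1)\rfloor)$. He raised the corresponding problem for bounded mind changes:
\begin{equation}\label{problem}
\mbox{\em For which $m,a,b,n,c,d$ do we have $[1,m]\EX^a_b\subseteq[1,n]\EX^c_d$?}
\end{equation}
Trade-offs of this kind were studied further by Pitt and Smith \cite{PS} and by Freivalds, Smith and Velauthapillai \cite{FSV}. The closest precursor of our work is that of Kalyanasundaram and Velauthapillai \cite{KV95,KV08}, who solved the error-free case of (\ref{problem}) and left the general problem open. We know of no later solution. We use none of their results, and claim no novelty for the error-free instances of ours.

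We show that the answer has three forms. A team that is at least as large as the original one needs only as many conjectures in total. A single machine needs a number of conjectures that we give in closed form; for $c=a$ it is linear in $a$. For a smaller team of $n$ machines the dependence drops to an $n$th root, and our upper and lower bounds have the same leading coefficient. For $1<n<m$ we do not find the exact integer: an additive logarithmic gap remains.

Several of our tools are old. Patching and merging programs, and diagonalizing with arguments on which a program is left undefined, are used in \cite{CS,Smith}. Viewing an inclusion problem as a two-player game is the approach of Kummer and Stephan \cite{KS}; see also \cite{AAFS} for teams without mind changes. The binomial recurrence behind the quantity $(n!R)^{1/n}$ is familiar from the egg-dropping puzzle and from the binomial transforms of Bentley and Saxe \cite{BS}. The new ingredients are the adversaries of Section \ref{slower}, the count of Section \ref{sone} and, above all, the simulation of Section \ref{smain}.

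\section{An informal tour}

This section explains where the formulas come from. No proof depends on it. To keep the two teams apart, we call the conjectures of the team being simulated {\em hypotheses}.

\subsection{Weights}
Suppose a hypothesis has been caught in $e\leq a$ errors. It may still be the successful one, and it may still diverge on $a-e$ arguments. A program that copies its values inherits those gaps, so it can afford fewer than $(c-a+1)+e$ other errors. We call the latter number the {\em weight} of the hypothesis. Heavy hypotheses are easy to serve, since even a rather damaged program is good enough for them. The weight of a usable hypothesis lies between $c-a+1$ and $c+1$, and $R$ is the ratio of these two numbers.

\subsection{Forcing a mind change}
Take $c=a$ and three hypotheses $h_0,h_1,h_2$, all of weight $1$. The adversary can let one of them compute while the others stay silent. Some program of the simulating team must then copy its values. The adversary declares some of these values wrong, which damages both the hypothesis and the program.

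Against one simulating machine, a single error of $h_1$ makes the only program useless for $h_0$. So every error buys a mind change.

Against two machines this is not enough, because the damaged program can keep serving $h_1$. The adversary must first make it useless for $h_1$, spending on $h_2$ as many errors as $h_1$ weighs. Only then will $h_1$ reach the other program. After $t$ mind changes $h_1$ weighs about $t$ and $h_2$ about $t^2/2$. So the adversary obtains about $\sqrt{2a}$ mind changes. Against $n$ machines it needs a ladder of $n+1$ hypotheses, the heaviest of which grows like $t^n/n!$.

\subsection{The difficulty in the simulation}
To make the adversary pay on every rung of the ladder, the simulating team should serve each hypothesis by the oldest program still fit for it, and always replace its oldest program. But a program, once issued, receives no more data. It does not know which of two disagreeing hypotheses is wrong, or when an older program has been replaced. We let programs count disagreements instead of errors. We also make them use deliberately outdated weights, which allows each program to predict every replacement that will concern it.

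\section{Formal definitions}

We fix an acceptable numbering $\varphi_0,\varphi_1,\ldots$ of the partial recursive functions, and write $f[s]$ for the sequence $f(0),\ldots,f(s-1)$. An {\bf anomaly} of a program $p$ with respect to $f$ is an argument $x$ such that $\varphi_p(x)$ is undefined or differs from $f(x)$.

A {\bf machine} is a recursive map from finite sequences of natural numbers to programs or the symbol ``?''. Along any input, ``?'' may occur only before the first program. The machine {\bf issues a conjecture} whenever its output becomes a program different from its previous output. The latest conjecture is its {\bf current} one.

\begin{definition}
A machine {\bf $\EX^a_b$-identifies} a total recursive function $f$ iff, on $f$, it issues at least one and at most $b+1$ conjectures, and the last of them has at most $a$ anomalies. A class $U$ of total recursive functions belongs to $[1,m]\EX^a_b$ iff there are $m$ machines such that each $f\in U$ is $\EX^a_b$-identified by at least one of them.
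\end{definition}

By ignoring surplus conjectures, we always assume that a machine respects its bound on every input. Throughout, $m,n\geq1$ and $a,b,c,d\geq0$ are integers, and
\[N=m(b+1),\qquad q=c-a+1.\]
When $a\leq c$, we also put
\[R=\frac{c+1}{q},\qquad Q=(n!\,R)^{1/n}.\]
Finally, $D$ is the least value of $d+1$ for which the inclusion (\ref{problem}) holds, and $D=\infty$ if there is none. Thus (\ref{problem}) holds iff $d+1\geq D$.

\section{The trade-off}

For $m\geq2$ and $a\leq c$, define
\[\kappa=\begin{cases}
\left\lfloor \dfrac{(N-1)a}{q}\right\rfloor & \mbox{if } q\leq(m-2)a,\\[12pt]
\left\lfloor \dfrac{(N-1)\gamma}{(m-2)\gamma+1}\right\rfloor & \mbox{otherwise, where } \delta=q-(m-2)a \mbox{ and } \gamma=\lfloor a/\delta\rfloor.
\end{cases}\]
Our main theorem combines the lower bounds of Lemmas \ref{leasy}, \ref{lone} and \ref{lladder} with the upper bounds of Lemmas \ref{uone}, \ref{umain} and \ref{ularge}.

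\begin{theorem}\label{main}
If $c<a$, then $D=\infty$. If $a\leq c$, then:
\begin{enumerate}
\item[a)] For $n\geq m$, \ $D=\lceil N/n\rceil$.
\item[b)] For $n=1<m$, \ $D=2N-1+\kappa$.
\item[c)] For $n<m$,
\[(N-n)\bigl(Q-4(n-1)!\bigr)\ \leq\ nD\ \leq\ (N-n)\,Q+14\,n^2N\log_2(2R).\]
\end{enumerate}
\end{theorem}

The case $c<a$ and clause (a) are elementary, and are included to cover all finite parameters. Clause (c) has the following immediate consequence.

\begin{fact}
Fix $b$ and $n<m$. Then $D$ is bounded on a set of pairs $a\leq c$ iff $R$ is bounded on it. As $R\to\infty$, we have $D\sim\frac{N-n}{n}\,(n!\,R)^{1/n}$, however $a$ and $c$ vary.
\end{fact}

\begin{example}
Consider three machines that never change their minds, and let $c=a\geq2$. To replace them, one machine needs exactly $2a+5$ conjectures. Two machines need $\sqrt{a/2}+O(\log a)$ conjectures each.
\end{example}

\section{Preliminaries for the lower bounds}

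\subsection{The hard class}
Fix a recursive pairing function $\langle\cdot,\cdot\rangle$. For $0\leq i<m$, the $i$th {\bf reader} is the machine that conjectures $e$ when it reads the value $2\langle i,e\rangle+1$, obeying only the first $b+1$ such instructions. Readers ignore even values. Let $U$ be the class of all total recursive functions that some reader $\EX^a_b$-identifies. Then $U\in[1,m]\EX^a_b$.

In this section and the next, we assume that a team $\cal T$ of $n$ machines witnesses $U\in[1,n]\EX^c_d$. The word ``conjecture'' is reserved for $\cal T$. Our aim is a finite sequence on which $\cal T$ issues many conjectures.

The construction enumerates the graphs of programs $e_0,e_1,\ldots$ and may use these programs as data. This is justified by the recursion theorem together with the $s$-$m$-$n$ theorem, in the manner of Case's operator recursion theorem \cite{Case}. A {\bf state} of the construction consists of:
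\begin{itemize}
\item A finite sequence $\sigma$, initially empty, which is only ever extended.
\item For each program $h$ that $\sigma$ dictates to a reader, a finite graph with domain below $|\sigma|$. Such an $h$ is a {\bf hypothesis}. It is {\bf current} if it is the last one dictated to its reader. Its {\bf errors} are the arguments at which it is defined and differs from $\sigma$. Its {\bf weight} $w(h)$ is $q$ plus the number of its errors.
\item For each current conjecture $p$ of $\cal T$ on $\sigma$, a number $\dam(p)$, the {\bf damage} of $p$. This is a lower bound on the number of arguments at which $\varphi_p$ is defined and differs from $\sigma$. A newly issued conjecture has damage $0$.
\end{itemize}
Conjectures of different machines, or issued at different times, are treated as different objects.

\subsection{Two moves}

\begin{lemma}[Announcing]\label{announce}
Assume reader $i$ has received at most $b$ instructions. Then we can effectively reach a state in which it has received one more hypothesis, this hypothesis has no errors, the graphs of the other hypotheses are unchanged, and $\cal T$ has issued a new conjecture.
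\end{lemma}

\begin{proof}
Take an unused program $e$, and let $\tau$ be $\sigma$ followed by $2\langle i,e\rangle+1$. Start enumerating $\tau0^\infty$ as the graph of $e$. Meanwhile, search for one of the following:
\begin{enumerate}
\item[(A)] a new conjecture of $\cal T$ on some $\tau0^\ell$;
\item[(B)] a current conjecture $p$ with $\dam(p)\leq c$ that converges on $c+1$ arguments $\geq|\sigma|$.
\end{enumerate}
Suppose the search never ends. Then $e$ computes $\tau0^\infty$, so this function is in $U$. On it, the final conjectures of $\cal T$ are the current ones, and each has damage above $c$ or has a finite domain. This contradicts the choice of $\cal T$.

In case (A), stop the enumeration and replace $\sigma$ by $\tau0^{\ell'}$, where $\ell'\geq\ell$ is large enough to cover the domain of $e$. In case (B), abandon $e$ and $\tau$. Extend $\sigma$ by even values so as to contradict $p$ on the $c+1$ arguments, add $c+1$ to $\dam(p)$, and try again. Each conjecture causes (B) at most once, and $\cal T$ issues at most $n(d+1)$ conjectures along $\sigma$. So (A) eventually occurs.
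\end{proof}

\begin{lemma}[Testing $h$ with amount $k$]\label{test}
Assume $h$ is a current hypothesis with at most $a$ errors, and $k\geq0$. Then, extending $\sigma$ by even values and changing the graph of no other hypothesis, we can effectively reach a state in which $h$ has at most $k$ more errors and one of the following holds:
\begin{enumerate}
\item $\cal T$ has issued a new conjecture;
\item for some current conjecture $p$ that had $\dam(p)<w(h)$ before the test, $\dam(p)$ has grown by $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be $a$ minus the number of errors of $h$, so that $w(h)+\rho=c+1$. Wherever $h$ is undefined below $|\sigma|$, define it to agree with $\sigma$. Leave the next $\rho$ arguments undefined, and start defining $h$ as $0$ on all later ones. Meanwhile, search for one of the following:
\begin{enumerate}
\item[(A)] a new conjecture of $\cal T$ on some $\sigma y^\rho0^\ell$ with $y$ even;
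\item[(B)] a current conjecture $p$ with $\dam(p)<w(h)$ that converges on $k$ arguments $\geq|\sigma|+\rho$.
\end{enumerate}
Suppose the search never ends. Choose an even $y$ that no current conjecture outputs on any of the $\rho$ skipped arguments, and put $f=\sigma y^\rho0^\infty$. Then $h$ has $a$ anomalies, so $f\in U$. The final conjectures of $\cal T$ on $f$ are the current ones. Those with damage below $w(h)$ have finite domains. The others have at least $w(h)+\rho=c+1$ anomalies. This is a contradiction.

When the search ends, stop defining $h$. In case (A), replace $\sigma$ by a sufficiently long $\sigma y^\rho0^{\ell'}$. In case (B), extend $\sigma$ by even values contradicting $p$ on the $k$ arguments and by zeros elsewhere, far enough to cover the domain of $h$.
\end{proof}

In particular, if every current conjecture has damage at least $w(h)$, then testing $h$ with amount $0$ forces a new conjecture at no cost.

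\section{The lower bounds}\label{slower}

We announce hypotheses $h_1,\ldots,h_N$ in this order, giving $h_i$ to reader $i\bmod m$. Thus every reader gets $b+1$ of them, and the last $m$ announced hypotheses are always current.

\begin{lemma}\label{leasy}
We have $a\leq c$ and $n(d+1)\geq N$.
\end{lemma}

\begin{proof}
If $c<a$, then $w(h_1)=q\leq0$. Repeatedly testing $h_1$ with amount $0$ would then force arbitrarily many conjectures. For the second statement, make the $N$ announcements.
\end{proof}

\begin{lemma}\label{lone}
If $n=1<m$, then $d+1\geq2N-1+\kappa$.
\end{lemma}

\begin{proof}
Announce $h_1,\ldots,h_m$ and put them in a queue. The youngest member of the queue is the {\em anchor}. A hypothesis receives $a$ units of {\em credit} when it ceases to be the youngest. As long as the queue has two or more members, perform the applicable step:
\begin{description}
\item[Spend.] If the total credit in the queue is at least $q$, take $q$ units, from the oldest members first. Test each contributor with the amount it gave. Then test the anchor with amount $0$.
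\item[Drop.] Otherwise, test the oldest member with amount $q$ and the anchor with amount $0$. Remove the oldest member. Announce the next hypothesis, if there is one, and append it to the queue.
\end{description}
The credits ensure that a hypothesis has at most $a$ errors when it is tested. The anchor has weight $q$. Each step forces a conjecture: if the tests before the last one do not, then the only current conjecture has damage at least $q$, and the test of the anchor does. There are $N$ announcements and $N-1$ Drops. It remains to find $\kappa$ Spends.

{\em Case 1}: $q\leq(m-2)a$. Until $h_N$ is announced, every step begins with $m$ members in the queue. If the oldest has any credit, then the next $m-2$ have full credit, and Spend applies. So no credit is lost up to that announcement. Afterwards, Spend is repeated until fewer than $q$ units remain. This gives $\lfloor(N-1)a/q\rfloor$ Spends.

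{\em Case 2}: $q=(m-2)a+\delta$ with $\delta>0$. We may assume $\gamma\geq1$. Start from a queue with $m-1$ full credits. The first Spend leaves $a-\delta$ units, all on the youngest non-anchor. Suppose the $i$th Spend leaves $a-i\delta$ units there. As long as there are hypotheses to announce, the next $m-2$ steps are Drops of members without credit, and they bring the total to $q+a-(i+1)\delta$. If $i<\gamma$, another Spend follows and leaves $a-(i+1)\delta$ units. If $i=\gamma$, one more Drop restores $m-1$ full credits.

Hence the $k$th Spend of the whole construction takes place once $k(m-2)+\lceil k/\gamma\rceil$ hypotheses have received credit. In total $N-1$ hypotheses receive credit, and $k(m-2)+\lceil k/\gamma\rceil\leq N-1$ holds for $k\leq\kappa$.
\end{proof}

\begin{lemma}\label{lladder}
If $n<m$, then $n(d+1)\geq(N-n)\bigl(Q-4(n-1)!\bigr)$.
\end{lemma}

\noindent{\bf Proof idea.} We run a ladder until its top is worn out. Then we move every other hypothesis one rung up and add a new one at the bottom. The errors collected on one rung are negligible on the next, so each new hypothesis gives us an almost fresh ladder.

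\begin{proof}
Let $L=\lfloor Q\rfloor-1-3(n-1)!$. If $L<0$, the claimed bound is negative, so assume $L\geq0$. Announce $h_1,\ldots,h_n$. Then, for $i=n+1,\ldots,N$, announce $h_i$ and play an {\em epoch} of $L$ rounds with the hypotheses $g_j=h_{i-j}$ ($0\leq j\leq n$). They are all current, since $n+1\leq m$.

We maintain numbers $1=u_0\leq u_1\leq\ldots\leq u_n$ with $w(g_j)\leq qu_j$. Initially all are $1$. In a {\em round}, we test $g_j$ with amount $qu_{j-1}$ for $j=n,n-1,\ldots,1$, and then test $g_0$ with amount $0$. After the round, each $u_j$ with $j\geq1$ is simultaneously replaced by $u_j+u_{j-1}$. Between epochs, $(u_0,\ldots,u_n)$ is replaced by $(1,u_0,\ldots,u_{n-1})$. Both operations preserve the stated inequalities.

Let us check that the tests are permitted. By induction on $j$, we always have $u_j\leq(L+1)^j$: for $j\geq1$ the number $u_j$ begins an epoch at most $(L+1)^{j-1}$, and each round adds at most that much. Let $v_0,\ldots,v_n$ be the values at the beginning of an epoch. At its end,
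\[u_n=\sum_{k=0}^n\binom{L}{k}v_{n-k}\ \leq\ \frac{L^n}{n!}+3(L+1)^{n-1}\ \leq\ \frac{\bigl(L+1+3(n-1)!\bigr)^n}{n!}\ \leq\ R.\]
So no weight exceeds $qR=c+1$, and no hypothesis has more than $a$ errors.

Now suppose that some round produces no new conjecture. For $j\geq1$, let $p_j$ be the conjecture damaged by the test of $g_j$. Before that test, $\dam(p_j)<qu_j$, while $\dam(p_k)\geq qu_{k-1}\geq qu_j$ for all $k>j$. So $p_1,\ldots,p_n$ are distinct, and they are all the current conjectures. Each has damage at least $q=w(g_0)$ when $g_0$ is tested. That test therefore forces a conjecture, a contradiction.

Altogether we obtain $N+(N-n)L\geq(N-n)(L+1)$ conjectures, and $L+1\geq Q-4(n-1)!$.
\end{proof}

\section{Preliminaries for the upper bounds}\label{sprel}

From now on $a\leq c$. We fix an arbitrary team of $m$ machines, each issuing at most $b+1$ conjectures, and a function $f$ that one of them $\EX^a_b$-identifies. The simulating machines will depend only on the team, and the bounds on their conjectures will not depend on $f$. {\bf Stage} $s$ is the time at which $f[s]$ has been read.

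A {\bf hypothesis} $h$ is now a conjecture $e$ of the given team on $f$, together with its author and the stage $s(h)$ of its issue. There are at most $N$ hypotheses. We put $h_s(x)=\varphi_e(x)$ if $s(h)\leq x<s$ and this computation halts within $s$ steps; otherwise $h_s(x)$ is undefined. We write $h(x)$ for the eventual value, if any.

An {\bf error} is a pair $(h,x)$ such that $h(x)$ is defined and differs from $f(x)$. It {\bf appears} at the first stage $s$ at which $h_s(x)$ is defined. Note that then $s>x$. The {\bf weight} $w_s(h)$ is $q$ plus the number of errors of $h$ that have appeared by stage $s$. So every hypothesis starts with weight $q$. It is {\bf live} at stage $s$ iff it is its author's current conjecture and $w_s(h)\leq c+1$. All of this can be computed from $f[s]$.

We fix a hypothesis $h^*$ that is its author's last one and has at most $a$ anomalies. It is live from stage $s(h^*)$ on.

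\begin{lemma}\label{cover}
Let $s\geq s(h^*)$. Assume a program $P$ agrees with $f$ below $s$, is defined on every $x\geq s$ on which $h^*$ is defined, and differs from $h^*$ on fewer than $w_s(h^*)$ such $x$. Then $P$ has at most $c$ anomalies.
\end{lemma}

\begin{proof}
At least $w_s(h^*)-q$ anomalies of $h^*$ lie below $s$. So at most $a-w_s(h^*)+q=c+1-w_s(h^*)$ of them are $\geq s$. Every anomaly of $P$ is one of these, or one of the at most $w_s(h^*)-1$ disagreements.
\end{proof}

\section{Simulation by a single machine}\label{sone}

\begin{lemma}\label{uone}
If $n=1<m$, then $D\leq2N-1+\kappa$.
\end{lemma}

\begin{proof}
The {\em merged program} of stage $s$ agrees with $f$ below $s$. On $x\geq s$, it waits for the first stage at which one of the hypotheses live at $s$ is defined on $x$, and copies its value, breaking ties by author. Our machine issues the merged program of stage $s$ in two situations:
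\begin{itemize}
\item the set of live hypotheses has just changed;
\item that set is unchanged and nonempty, and the number of wrong values copied by the current program up to stage $s$ is at least the least weight of a live hypothesis. We call this an {\em overflow}.
\end{itemize}
The first situation arises at most $2N-1$ times: at most $N$ hypotheses are issued, and at most $N-1$ become too heavy. We show that there are at most $\kappa$ overflows.

Represent the live hypotheses by {\em tokens}. Listed from youngest to oldest, the tokens carry the weights of the live hypotheses in nondecreasing order. They are updated at each stage as follows. For each hypothesis that ceases to be live, delete a token carrying its previous weight. Give the remaining tokens the new weights of the survivors, in sorted order. Then add, one by one, a youngest token of weight $q$ for each new hypothesis.

The weight of a token never decreases, so it gains at most $a$ in its life. The {\em suppliers} of an overflow are the tokens present at that stage, except the youngest. There are at most $m-1$ of them. The last token to be created is never a supplier, so at most $N-1$ tokens are suppliers at all.

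Consider an overflow at which the least weight is $w$. Since the previous conjecture, the live set has not changed. Each wrong value of the program is an error that has appeared in this period. So the tokens have gained at least $w$ in total. The youngest has gained at most $w-q$, and hence the suppliers have gained at least $q$. If there are $k$ overflows, it follows that $kq\leq(N-1)a$. This settles the case $q\leq(m-2)a$.

Now let $q=(m-2)a+\delta$ with $\delta>0$. Join each overflow to its suppliers, and consider a connected component with $k'\geq1$ overflows and $v$ tokens. It has at most $k'(m-1)$ edges, so $v\leq k'(m-2)+1$. Also
\[va\ \geq\ k'q\ =\ k'(m-2)a+k'\delta.\]
Therefore $v=k'(m-2)+1$ and $k'\leq\gamma$. If $\gamma=0$, there is no overflow. Otherwise $v\geq k'(m-2+1/\gamma)$, and summing over the components gives $k\leq\kappa$.

It remains to check the last program. Let $w$ be the final weight of $h^*$. The program outputs fewer than $w$ wrong values, or there would be another overflow. It is undefined only where the program of $h^*$ diverges, which happens on at most $a-(w-q)=c+1-w$ arguments. So it has at most $c$ anomalies.
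\end{proof}

\section{Simulation by a smaller team}\label{smain}

\begin{lemma}\label{umain}
If $n<m$, then $nD\leq(N-n)Q+14n^2N\log_2(2R)$.
\end{lemma}

\noindent{\bf Proof idea.} The $n$ current programs form a queue. A hypothesis passes to the next younger program when it disagrees too often with its present one. A new program is needed only when a hypothesis leaves the youngest. We trace almost every such event back to a ladder of $n+1$ hypotheses, and show that each rung has been paid for by errors. The number of errors available to one rung at one weight is at most $N-n$. Summing once for each rung produces the factor $n!$.

\medskip
The proof occupies the rest of this section. Put $K=N-n$ and $\Lambda=\log_2(2R)$.

\subsection{The algorithm}

The {\bf rank} of $h$ at stage $s$ is $\lfloor\log_2w_s(h)\rfloor$. A {\bf phase} is a maximal interval of stages on which the live hypotheses and their ranks do not change. Each hypothesis becomes live once, ceases to be live at most once, and changes its rank at most $\Lambda$ times in between. Hence
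\begin{equation}\label{phases}
\mbox{\em there are at most $1+2N+N\Lambda\leq4N\Lambda$ phases.}
\end{equation}

In each phase we start the following process afresh, using only the live hypotheses. It builds partial functions $\psi_1,\psi_2,\ldots$, initially empty, and a {\bf starting stage} $x_t$ for each $\psi_t$. For all integers $t\leq n$, we let $x_t$ be the first stage of the phase. A counter $r$, initially $n$, indicates that the functions in use are $\psi_{r-n+1},\ldots,\psi_r$. Each hypothesis $h$ has a {\bf position} $\iota(h)$, initially $1$. Its {\bf threshold} at position $t$ is the outdated weight
\[\theta_t(h)=w_{x_{t-n+1}}(h).\]
A {\bf conflict} of $h$ with $\psi_t$ at stage $s$ is an argument on which $h_s$ and $\psi_t$ are both defined and differ. At every stage $s$ of the phase except the first, we perform two steps, in this order. Ties are broken by author.

\begin{description}
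\item[Copy.] Consider each $t$ with $r-n<t\leq r$, and each $x\geq x_t$ with $\psi_t(x)$ undefined. If there are hypotheses $h$ at position $t$ with $h_s(x)$ defined, take one of least rank and put $\psi_t(x)=h_s(x)$. This $h$ is the {\bf source} of $\psi_t(x)$.

\item[Move.] If some hypothesis $g$ has at least $\theta_t(g)$ conflicts with $\psi_t$, where $t=\iota(g)$, take one such $g$. Move $g$ to position $t+1$, together with all hypotheses of lower rank at position $t$. This is a {\bf departure of $g$ from $t$}. If $t=r$, it is also a {\bf renewal}: put $x_{r+1}=s$, move the hypotheses still at position $r-n+1$ to position $r-n+2$, and then increase $r$ by one.
\end{description}

Inspection of the Move step shows that the following are invariants:
\begin{description}
\item[(I1)] $r-n<\iota(h)\leq r$. Positions never decrease, and they grow by at most one per stage.
\item[(I2)] If $g$ has lower rank than $v$, then $\iota(g)\geq\iota(v)$.
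\end{description}

For $t\geq1$, machine $t\bmod n$ issues at stage $x_t$ the following program $P_t$. Below $x_t$, it agrees with $f$. On $x\geq x_t$, it runs the process as if the phase never ended, and outputs $\psi_t(x)$ if this value is defined no later than $x_{t+n}$ is. Otherwise it diverges.

This program can be constructed from $f[x_t]$. Indeed, once the hypotheses and their ranks are known, the process consults $f$ only through the thresholds. Until $x_{t+n}$ is defined, it needs $\theta_{t'}$ only for $t'\leq t+n-1$, and these are weights at stages $\leq x_t$.

\subsection{Who pays for a departure}

Consider a departure of $g$ from $t$. A conflict $x$ of this departure is {\bf paid} if the source $v$ of $\psi_t(x)$ has higher rank than $g$, and $(v,x)$ is an error. We then call $v$ a {\bf payer} of the departure, and say that the error $(v,x)$ is {\bf spent at $t$}. Since $x\geq x_t$, this error appears within the phase, and not at its first stage. In particular, no error is spent in two phases.

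\medskip
\noindent{\bf Claim 1.} {\em Within a phase, an error is spent at no more than one position.}

\medskip
Suppose $(v,x)$ is spent at $t$ in a departure of $g$ at stage $s$, and $v$ is also the source of $\psi_{t'}(x)$ with $t'>t$. In the Copy step of stage $s$ we have $\iota(v)\leq\iota(g)=t$, by (I2). So $\psi_{t'}(x)$ is defined at a stage $s'>s$, and in that Copy step $\iota(g)\geq\iota(v)=t'$. By (I1), $g$ is at position $t'$ in the Copy step of some stage $s''$ with $s<s''\leq s'$. As $g_{s''}(x)$ is defined, $\psi_{t'}(x)$ is defined after that step. Hence $s''=s'$. But then the Copy step prefers $g$ to $v$, a contradiction. This proves Claim 1.

\medskip
Next we show that unpaid conflicts are rare. List the errors of each hypothesis in order of appearance, breaking ties by argument. The $i$th has {\bf level} $\ell=q+i$ and {\bf mass} $1/\ell$. The errors that appear at stages when their hypotheses are live have total mass at most
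\[N\sum_{\ell=q+1}^{c+1}\frac1\ell\ \leq\ N\ln R.\]

Let $\beta$ be a renewal, and let $r$ be the value of the counter just before it, so that $\beta$ occurs at stage $x_{r+1}$. Define $\eta(\beta)$ as twice the mass of the errors of live hypotheses that appear in the interval $(x_{r-n+1},x_{r+1}]$. A stage belongs to at most $n$ such intervals. Summing over the renewals of all phases, we get
\begin{equation}\label{eta}
\sum_\beta\eta(\beta)\ \leq\ 2nN\ln R.
\end{equation}
Call $\beta$ {\bf good} if $\eta(\beta)<1$.

\medskip
\noindent{\bf Claim 2.} {\em With $\beta$ and $r$ as above, consider a departure of $g$ from $t\geq r-n+1$, in the same phase and no later than $\beta$. It has at least $(1-\eta(\beta))\,\theta_t(g)$ paid conflicts.}

\medskip
At a conflict $x$, either $g$ or the source is wrong. So if $x$ is unpaid, there is an error $(h,x)$ with $h$ of rank at most that of $g$, and it appears in $(x_t,x_{r+1}]$. Ranks are constant in the phase, so the weight of $h$ stays below $2\theta_t(g)$. Thus this error has mass above $1/(2\theta_t(g))$. Hence there are at most $\eta(\beta)\theta_t(g)$ unpaid conflicts, and Claim 2 follows.

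\subsection{Ladders}

\noindent{\bf Claim 3.} {\em Let $\beta$ be a good renewal, with $r$ as above. There are departures $\Delta_1,\ldots,\Delta_n$ in its phase, no later than $\beta$, and numbers $y_0,\ldots,y_n$ with $y_0\geq q$ and $y_n=c+1$, such that for $1\leq j\leq n$:
\begin{enumerate}
\item[(i)] $\Delta_j$ is a departure from $t_j=r-j+1$, and the departing hypothesis has threshold $y_{j-1}$ there.
\item[(ii)] If $j<n$, then every payer $v$ of $\Delta_j$ has $\theta_{t_j-1}(v)\leq y_j$.
\item[(iii)] For every payer $v$ of $\Delta_j$, at least $j$ live hypotheses have lower rank than $v$, and at least $n-j$ have higher rank.
\end{enumerate}}

Let $\Delta_1=\beta$. Suppose $\Delta_j$ has been chosen, and $j<n$. By Claim 2 it has payers. Each payer $v$ was at position $t_j\geq r-n+2\geq2$ in a Copy step preceding $\Delta_j$. So $v$ was moved there from $t_j-1$ before stage $x_{r+1}$.

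The renewals before $\beta$ cleared only positions $\leq r-n$, whereas $t_j-1\geq r-n+1$. Hence $v$ was moved by a departure from $t_j-1$, either its own or that of a hypothesis of higher rank. In both cases the departing hypothesis had threshold at least $\theta_{t_j-1}(v)$. Among these departures, one for each payer, let $\Delta_{j+1}$ be one with the largest threshold. This gives (i) and (ii).

Let $g_{j-1}$ be the hypothesis departing in $\Delta_j$, and let $g_n$ be a payer of $\Delta_n$ of highest rank. A payer of $\Delta_j$ has higher rank than $g_{j-1}$, by definition. Its rank is at most that of $g_j$, by (ii) or by the choice of $g_n$. So the ranks of $g_0,\ldots,g_n$ strictly increase. The hypotheses $g_0,\ldots,g_{j-1}$ and $g_{j+1},\ldots,g_n$ then witness (iii). This proves Claim 3.

\medskip
Call an error of $v$ {\bf $j$-central} if it appears at a stage that is not the first of its phase, and in that phase $v$ is live and satisfies the conclusion of (iii). All errors spent in $\Delta_j$ are $j$-central.

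\medskip
\noindent{\bf Claim 4.} {\em For each $j$ and $\ell$, at most $K$ errors of level $\ell$ are $j$-central.}

\medskip
Each hypothesis has at most one error of level $\ell$. Suppose some of these errors are $j$-central. The level of a $j$-central error lies in the dyadic interval given by the rank of its hypothesis.

When the earliest of them appears, $n-j$ hypotheses have higher rank, and they had it at the preceding stage. Their errors of level $\ell$ appeared earlier and so are not $j$-central. When the latest appears, $j$ hypotheses still have weight below $\ell$. Their errors of level $\ell$, if any, appear later and are not $j$-central either. The two groups are disjoint. This leaves at most $N-n$ hypotheses and proves Claim 4.

\subsection{Counting the renewals}

Take any finite set of good renewals, from any phases, and let $G$ be its size. Write $y_j(\beta)$ for the numbers given by Claim 3. For each $j$ separately, sort them as $y_j^{(1)}\leq\ldots\leq y_j^{(G)}$. Put
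\[C=2nN+\lceil2nN\ln R\rceil.\]

\noindent{\bf Claim 5.} {\em For $1\leq j\leq n$ and $C<i\leq G$,}
\[K\,y_j^{(i)}\ \geq\ y_{j-1}^{(1)}+\ldots+y_{j-1}^{(i-C)}.\]

Let $z=y_j^{(i)}$, and take $i$ of the renewals $\beta$ with $y_j(\beta)\leq z$. Discard $\beta$ if some payer of its departure $\Delta_j$ has weight above $z$ at the stage $x_{r+1}$ of $\beta$.

For $j=n$ nothing is discarded, since $z=c+1$. For $j<n$, clause (ii) says that such a payer had weight at most $z$ at stage $x_{t_j-n}$. So its weight first exceeds $z$ in the interval $(x_{r-2n+1},x_{r+1}]$. A stage belongs to at most $2n$ such intervals, and there are at most $N$ hypotheses. Hence at most $2nN$ renewals are discarded.

Let $E$ be the set of the remaining ones. The errors spent in their departures $\Delta_j$ are $j$-central and have levels at most $z$. By Claim 4 there are at most $Kz$ of them. For different renewals of one phase, the departures $\Delta_j$ are from different positions. So, by Claim 1, no error is counted twice. Claim 2 now gives
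\[\sum_{\beta\in E}\bigl(1-\eta(\beta)\bigr)\,y_{j-1}(\beta)\ \leq\ Kz.\]
The coefficients $1-\eta(\beta)$ lie in $[0,1]$, and by (\ref{eta}) their sum is at least $i-C$. So the left side is at least the sum of the $i-C$ smallest values of $y_{j-1}$. This proves Claim 5.

\medskip
We have $y_0^{(i)}\geq q$ and $\sum_{k=1}^{M}k^{j-1}\geq M^j/j$. So Claim 5 yields, by induction on $j$,
\[y_j^{(i)}\ \geq\ \frac{q\,(i-jC)^j}{j!\,K^j}\qquad(jC<i\leq G).\]
If $G>nC$, take $j=n$ and $i=G$, and recall that $y_n=c+1=qR$. In any case we obtain $G\leq KQ+nC$. By (\ref{eta}), at most $C$ renewals are not good. Hence the total number $T$ of renewals is finite, and
\[T\ \leq\ KQ+(n+1)C\ \leq\ KQ+6n^2N\Lambda,\]
where we used $C\leq3nN\Lambda$.

In a phase with $T'$ renewals, each machine issues at most $1+\lceil T'/n\rceil\leq2+T'/n$ conjectures. By (\ref{phases}), each machine therefore issues at most
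\[\frac Tn+8N\Lambda\ \leq\ \frac{KQ+14n^2N\Lambda}{n}\]
conjectures in all.

It remains to see that the team succeeds. The last phase is infinite and has finitely many renewals. By (I1), it has finitely many departures. Let $t$ be the final position of $h^*$. Since $r-n<t$ forever, $x_{t+n}$ is never defined. So $P_t$ is the last conjecture of its machine, and it computes $\psi_t$ from $x_t$ on.

By the Copy step, $\psi_t$ is defined on every $x\geq x_t$ on which $h^*$ is. By the Move step, the two differ on fewer than $\theta_t(h^*)\leq w_{x_t}(h^*)$ such arguments. Lemma \ref{cover} shows that $P_t$ has at most $c$ anomalies. This completes the proof of Lemma \ref{umain}.\qed

\section{Appendix: Simulation by a team that is not smaller}

\begin{lemma}\label{ularge}
If $a\leq c$ and $n\geq m$, then $D\leq\lceil N/n\rceil$.
\end{lemma}

\begin{proof}
Call the $m$ given machines {\em clients} and the $n$ simulating machines {\em servers}. The {\em demand} of a client is $b+1$ minus the number of conjectures it has issued. The {\em stock} of a server is $\lceil N/n\rceil$ minus the number of times it has been used. Each client that has issued a conjecture holds a server of its own, which repeats the client's current conjecture. The other servers are {\em free}. A client is {\em settled} if it holds a server whose stock equals its demand.

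We process the clients' conjectures one at a time. A settled client uses the server it holds. An unsettled client releases its server, if it has one, and then takes and uses a free server of largest stock. We maintain three conditions:
\begin{enumerate}
\item The total stock is at least the total demand.
\item The stock of a held server is at most the demand of its holder.
\item The stock of a free server is at most the demand of every unsettled client.
\end{enumerate}
They hold initially, since $\lceil N/n\rceil\leq b+1$. A conjecture of a settled client preserves them, and the client stays settled.

Suppose an unsettled client of demand $k\geq1$ issues a conjecture. After the release there is a free server, because $n\geq m$. Let $s$ be the largest free stock. Conditions 2 and 3 give $s\leq k$. Also $s\geq1$, for otherwise Condition 2 would bound the total stock by the demand of the other clients, contrary to Condition 1. So the conjecture can be repeated, and Conditions 1 and 2 are preserved.

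If $s=k$, the client becomes settled. Otherwise all free stocks are at most $s\leq k-1$, its new demand. Finally, releasing one server and then taking a largest one does not increase the largest free stock. So Condition 3 is preserved for the other clients too.

Thus the last conjecture of every client is the last conjecture of some server, and no server is used more than $\lceil N/n\rceil$ times.
\end{proof}

\end{document}
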